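\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\softmax}{\operatorname{softmax}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\act}[1]{\mathsf{#1}}

\title{The Limits of Regularization in Solving Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularization yields last-iterate convergence in two-player zero-sum extensive-form games (EFGs) when it is combined with counterfactual values. Large-scale self-play combines it instead with ordinary action values, as in behavioral-form magnetic mirror descent (MMD), and anneals the temperature. We prove that the fixed points of this method are intractable and that annealing does not make it sound. First, approximating a logit agent quantal response equilibrium of a two-player \emph{zero-sum} EFG is PPAD-hard, at constant temperature and constant accuracy. This is part of a dichotomy: if the action values count the player's future entropy with weight $\alpha$ and the opponent's with weight $-\beta$, the problem is polynomial for $\alpha=\beta=1$ and PPAD-hard for all other weights in $[0,1]$. Second, we construct one zero-sum game in which MMD fails under \emph{every} annealing schedule, and fails almost as badly as possible. One player can guarantee winning with probability $0.99$, yet each of her iterates loses with probability $0.99$ to a best response. Averaging, optimism and moving the magnet do not restore convergence. Finally, for all weights, including $\alpha=\beta=1$, every annealing schedule fails in some game.
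\end{abstract}

\section{Introduction}

Extensive-form games (EFGs) model sequential decisions under imperfect information. In the two-player zero-sum case with perfect recall, a Nash equilibrium (NE) can be found by linear programming \citep{vonstengel}, and in large games by counterfactual regret minimization (CFR) \citep{cfr}. The guarantee of CFR concerns an average of strategies, which is awkward to represent with a neural network. This has motivated the search for methods whose \emph{last iterate} converges.

Regularization provides such methods. \citet{perolat} proved this in continuous time. \citet{power} proved it in discrete time, with an $\tilde O(1/T)$ rate for dilated optimistic mirror descent under shrinking regularization, and gave the first iterate guarantees for a CFR-type algorithm. Their stated aim was to make game solving compatible with function approximation. These results use \emph{counterfactual values}, which weight each information set by the probability that chance and the opponent play to it.

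Practice has kept the regularization and dropped the weights. Behavioral-form magnetic mirror descent (MMD) \citep{mmd} takes an entropy-regularized mirror step at each information set, using the \emph{action values} that any reinforcement learning critic estimates. Its fixed points are the agent quantal response equilibria (AQRE) of \citet{aqre}. \citet{mmd} observed that it converges to an AQRE, and that it approaches an NE when the temperature is annealed or the reference policy (the \emph{magnet}) trails the iterate. Methods of this kind match or beat CFR-based deep learning on benchmarks \citep{rudolph}, and they underlie superhuman play in Stratego \citep{ataraxos}. Whether the idealized algorithm solves zero-sum games has remained open \citep{qfr,dreamer}.

In this paper we show that it does not, even with exact values and a tabular policy.

\paragraph{Contributions.} Our contributions are three-fold.
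(i) We classify the complexity of entropy-regularized equilibria of zero-sum EFGs (Theorem~\ref{thm:hard}). The AQRE is PPAD-hard to approximate, although an exact NE of the same game can be found in polynomial time. In a two-parameter family containing the three objectives of \citet{mmd}, exactly one member is tractable unless $\mathrm{PPAD}\subseteq\mathrm{FP}$.
(ii) We give a single game that defeats every annealing schedule of MMD, including schedules tuned to that game (Theorem~\ref{thm:anneal}). Every iterate has nearly the largest possible duality gap, and every average of iterates has gap nearly $1/4$ or more.
(iii) We show that no annealing schedule works in all games for any member of the family, including the tractable one (Theorem~\ref{thm:all}).
Table~\ref{tab:compare} summarizes these results.

\paragraph{Technical challenges.} First, influence in a zero-sum game is reciprocal. If one decision changes the incentives at another, the second pushes back on the first. This is the source of monotonicity, and it obstructs the simulation of a circuit. We obtain one-way influence from Bayes' rule. A player can \emph{dilute} an information set of the opponent by sending probability to a history at which nothing is at stake. This shrinks the opponent's action values relative to the temperature, and costs the sender nothing.

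Second, exhibiting a cycle does not refute annealing. An AQRE at a small temperature is an approximate NE, so a slow schedule might follow a stable branch of equilibria and never meet the cycle. We build a switch with positive feedback that flips abruptly however slowly the temperature falls. The jump throws the rest of the game onto a cycle, which then persists at all lower temperatures.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Feedback & Regularized equilibrium & Annealed algorithm\\ \hline
Counterfactual values & Polynomial time & Converges \citep{power}\\ \hline
Action values (AQRE) & PPAD-hard (ours) & One game defeats all schedules (ours)\\
Action values (MaxEnt) & PPAD-hard (ours) & One game defeats all schedules (ours)\\
Action values (MiniMaxEnt) & Polynomial time & Each schedule fails in some game (ours)\\ \hline
\end{tabular}
\caption{Regularization in two-player zero-sum EFGs. The first row refers to regularized dilated optimistic mirror descent. The other rows refer to MMD with the objectives defined in \S\ref{sec:prelim}.}
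\label{tab:compare}
\end{table}

\section{Related work}

\paragraph{Regularization.} Dilated regularizers preserve the convex-concave structure of the sequence form. This gives linear convergence to the regularized equilibrium \citep{power,mmd}. A zero-sum transformation of the rewards also preserves it \citep{perolat,qfr}. The tractable case of Theorem~\ref{thm:hard} is a routine consequence of that known structure, and we include it to complete the dichotomy.

\paragraph{Learning from action values.} \citet{srinivasan} related action values to counterfactual values. \citet{qfr} obtained best-iterate convergence from action values, using forced exploration, a zero-sum regularizer and stepsizes that grow with depth. \citet{kalogiannis} analyze regularized policy gradient with different timescales for the two players. Our results show that the unmodified method, with one stepsize, has no comparable guarantee.

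\paragraph{Cycles.} Unregularized multiplicative weights can cycle or diverge in zero-sum matrix games \citep{cycles,bailey}. There the average still converges for suitable stepsizes, and regularization repairs the last iterate. Neither is true in our example. Its runs of geometrically growing length follow the pattern of the general-sum counterexample of \citet{shapley} for fictitious play.

\paragraph{Complexity of quantal equilibria.} \citet{milec} showed that optimal \emph{commitment} against a quantal opponent is NP-hard in zero-sum EFGs. That is an optimization problem, whereas we ask for any fixed point. We know of no earlier hardness result for the AQRE of a two-player zero-sum game. Our reduction starts from the Pure-Circuit problem of \citet{pure}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $H$ for Shannon entropy, $\sig(x)=1/(1+e^{-x})$, $x^+=\max\{x,0\}$, and $\osc(\zeta)=\max_a\zeta_a-\min_a\zeta_a$.

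\paragraph{Games and duality gap.} All games are finite, two-player and zero-sum, with perfect recall and positive chance probabilities. Player~1 receives $u\in[0,1]$, which can be read as his probability of winning. We put $u_1=u$ and $u_2=-u$. A profile $\pi=(\pi_1,\pi_2)$ assigns a distribution $\pi(h)$ to each information set $h$. Its duality gap is
\[
\Gap(\pi)=\max_{\hat\pi_1}u(\hat\pi_1,\pi_2)-\min_{\hat\pi_2}u(\pi_1,\hat\pi_2)\in[0,1].
\]
In a \emph{signaling game}, Player~1 moves once and then Player~2 moves at most once. Chance may move at any point.

\paragraph{Action values and regularized equilibria.} Fix weights $\alpha,\beta\in[0,1]$ and a temperature $\tau\ge0$. For a fully mixed $\pi$ and an information set $h$ of player $i$, define
\begin{equation}\label{eq:Q}
Q^{\pi}(h,a)=\mathbb E^\pi\Big[u_i+\alpha\tau\!\!\sum_{h'\text{ own}}\!\!H(\pi(h'))-\beta\tau\!\!\sum_{h'\text{ opponent's}}\!\!\!\!H(\pi(h'))\ \Big|\ h\text{ is reached, }a\text{ is played}\Big].
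\end{equation}
The sums run over the information sets visited after $h$. For $\alpha=\beta=0$ this is the ordinary action value. Multiplying it by the probability that chance and the opponent play to $h$ gives the counterfactual value.

\begin{definition}
For $\tau>0$, a fully mixed $\pi$ is an \emph{$\eps_0$-approximate $(\alpha,\beta)$-equilibrium} if, at every $h$,
\[
\big\|\pi(h)-\softmax(Q^\pi(h,\cdot)/\tau)\big\|_1\le\eps_0 .
\]
\end{definition}

The case $(0,0)$ is the logit AQRE, and corresponds to an entropy bonus in the policy loss. The case $(1,0)$ is \emph{MaxEnt}, in which each player adds her own entropy to her reward. The case $(1,1)$ is \emph{MiniMaxEnt}, in which she also subtracts the opponent's. In signaling games $\alpha$ plays no role.

\paragraph{Magnetic mirror descent.} With a uniform magnet, MMD keeps logits $\theta_t(h)$, starts at $\theta_1=0$, and iterates
\begin{equation}\label{eq:mmd}
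\pi_t(h)=\softmax\theta_t(h),\qquad
\theta_{t+1}(h)=\frac{\theta_t(h)+\eta_tQ_t(h,\cdot)}{1+\eta_t\tau_t},
\end{equation}
where $Q_t$ is \eqref{eq:Q} evaluated at $\pi_t$ and $\tau_t$. An \emph{annealing schedule} is any pair of sequences with $0<\eta_t\le1$ and $\tau_1\ge\tau_2\ge\dots\ge0$.

\section{Computing Regularized Equilibria}

We begin with an obstacle that does not depend on the algorithm.

\begin{theorem}\label{thm:hard}
Fix rational $\alpha,\beta\in[0,1]$.
\begin{enumerate}
\item If $(\alpha,\beta)\ne(1,1)$, there are constants $\tau_0,\eps_0>0$ with the following property. For every fixed $\tau\in(0,\tau_0]$, computing an $\eps_0$-approximate $(\alpha,\beta)$-equilibrium of a two-player zero-sum EFG is PPAD-hard. This holds with bounded depth and a bounded number of actions per information set. If $\beta<1$, it holds for signaling games.
\item If $(\alpha,\beta)=(1,1)$, the problem is solvable in polynomial time for all fixed $\tau,\eps_0>0$.
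\end{enumerate}
\end{theorem}

Hence, unless $\mathrm{PPAD}\subseteq\mathrm{FP}$, no stepsize rule, acceleration scheme or homotopy method reaches the AQRE of every zero-sum game in polynomial time. The proof is in Appendix~\ref{app:hard}.

\paragraph{Technical overview.} Give an action of Player~2 a constant number $K$ of copies. Her logit response then favors it as if she received a bonus $\tau\ln K$ on each visit. When $\beta=0$, Player~1 does not pay this bonus. Dilution lets him move her action value above or below the bonus, so he controls her choice at no cost. In the other direction, he reads her choices through rare histories, which barely affect her beliefs. Together these two links implement Boolean gates. For other weights a fraction $1-\beta$ or $1-\alpha$ of the bonus remains unpaid, which is enough.

\section{Magnetic Mirror Descent with Annealing}

Hardness at a fixed temperature does not rule out convergence to an NE as $\tau_t\to0$. We now rule this out unconditionally.

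\subsection{One game that defeats every schedule}

To cover variants of the algorithm, we let it play $\pi_t(h)=\softmax(\theta_t(h)+\zeta_t(h))$ for arbitrary vectors with $\osc\zeta_t(h)\le B$. The logits $\theta_t$ still follow \eqref{eq:mmd}, with $Q_t$ evaluated at the profile played. We call this \emph{$B$-perturbed MMD}. The standard algorithm is the case $B=0$.

\begin{theorem}\label{thm:anneal}
For every $\delta\in(0,1/100]$ and $B\ge0$ there is a zero-sum signaling game of value at most $3\delta$ with the following property. For $\beta=0$, every $\alpha$ and every annealing schedule, every run of $B$-perturbed MMD satisfies
\[
\max_{\hat\pi_1}u(\hat\pi_1,\pi_{2,t})\ge1-2\delta\qquad\text{for all }t\ge1 .
\]
In particular $\Gap(\pi_t)\ge1-5\delta$ for all $t$. Moreover, every weighted average of the iterates has duality gap at least $1/4-4\delta$.
\end{theorem}

The game is fixed before the schedule, so the schedule may be adaptive and may use full knowledge of the game. The theorem covers the \emph{optimistic} variant, which plays the logits $\theta_t+\eta_tQ_{t-1}$ and has $B=1$. It also covers MMD with a \emph{moving magnet} at any constant temperature $\tau\ge1/B$, whatever the speed of the magnet. Both the proof and this last reduction are in Appendix~\ref{app:anneal}.

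\paragraph{Technical overview.} Player~1 picks $i\in\mathbb Z_3$. Player~2 sees a noisy signal and may call or pass. The signal is almost always $i-1$, and then calling loses. Rarely it is $i$, and then calling wins. So she should always pass.

Action values hide this rarity. While Player~1 plays $i$, the action value of calling at signal $i$ is maximal, and she learns to call there at full speed. Player~1 then profits by moving to $i+1$, and she starts to learn to call at signal $i+1$. The phases grow like the Fibonacci numbers, and at every moment she calls at some signal.

Two further actions of Player~1, $\act{stay}$ and $\act{go}$, force the algorithm onto this cycle. Both lead to an information set at which Player~2 should play $\act{release}$, but copies of her other action keep her from doing so at high temperature. Once she starts to release, Player~1 shifts from $\act{stay}$ to $\act{go}$. This makes $\act{release}$ more attractive still, and the resulting jump starts the cycle.

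\subsection{From the entropy bonus to every objective}

Theorem~\ref{thm:hard} singles out MiniMaxEnt as the tractable objective. With action values, even this objective has no schedule that works in all games.

\begin{theorem}\label{thm:all}
For all $\alpha,\beta\in[0,1]$ and every annealing schedule, there is a two-player zero-sum EFG in which MMD satisfies $\liminf_{t\to\infty}\Gap(\pi_t)>0$.
\end{theorem}

Here the game and the lower bound depend on the schedule. The proof, in Appendix~\ref{app:all}, keeps the cycle and replaces the switch. Player~1 makes many independent decisions whose bias reveals the temperature. By the law of large numbers, the belief of Player~2 about them changes abruptly at a chosen iteration.

\section{Conclusions and Future Work}

The guarantees of regularization in zero-sum EFGs do not survive the replacement of counterfactual values by action values. The standard fixed points become PPAD-hard to find, and annealed self-play can remain almost maximally exploitable forever.

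These are worst-case results. The game of Theorem~\ref{thm:anneal} has five actions for one player and four information sets for the other, but one action has a very large number of copies. Equivalently, the magnet is far from uniform at one information set. Our dynamic results assume exact values, non-increasing temperatures and a stepsize shared by all information sets. They do not apply to updates weighted by visitation frequency, or to the layered stepsizes of \citet{qfr}. It would be valuable to identify the structure of benchmark games that lets MMD succeed on them.

\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

\subsection{Hardness}

An instance of \emph{Pure-Circuit} is a set of nodes and a set of gates, with each node the output of exactly one gate. A solution assigns a value in $\{0,1,\bot\}$ to each node, subject to two rules.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
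\item A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}
Finding a solution is PPAD-complete \citep[Theorem 2.1]{pure}. We may assume that each node is an input of at most one gate. Indeed, a node used several times can be replicated by a tree of PURIFY gates. The leaves equal the node whenever its value is in $\{0,1\}$, so a solution of the new instance restricts to a solution of the old one.

To each node $j$ we attach an affine function of real variables $(w_k)$. If $j$ is the output of a NOR gate with inputs $k,l$, let $f_j=\frac12-w_k-w_l$. If $j,j'$ are the outputs of a PURIFY gate with input $k$, let $f_j=w_k-\frac13$ and $f_{j'}=w_k-\frac23$. Each variable occurs in at most two of these functions.

\begin{lemma}\label{lem:decode}
Suppose that, for all $j$, $f_j(w)\ge\frac16$ implies $w_j\ge0.9$, and $f_j(w)\le-\frac16$ implies $w_j\le0.1$. Assign $1$ to $j$ if $w_j\ge0.9$, assign $0$ if $w_j\le0.1$, and assign $\bot$ otherwise. This assignment is a solution.
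\end{lemma}
\begin{proof}
At a NOR gate, two inputs $0$ give $f_j\ge0.3$, and an input $1$ gives $f_j\le-0.4$. At a PURIFY gate, $w_k\ge\frac12$ gives $f_j\ge\frac16$, and $w_k\le\frac12$ gives $f_{j'}\le-\frac16$. An input $1$ makes both functions exceed $\frac16$, and an input $0$ makes both less than $-\frac16$.
\end{proof}

\paragraph{The base game.} Chance draws a node $j$ uniformly and shows it to Player~1, who chooses $+$ or $-$. Player~2 has one information set $I_k$ for each node $k$, with actions $\act{on}$ and $\act{off}$. In the base game, $\act{off}$ always gives payoff $0$. Let $\xi=1/100$. After Player~1 moves, chance selects one of the following disjoint events.
\begin{itemize}
\item After either action, with probability $\frac13$, Player~2 moves at $I_j$, and $\act{on}$ gives $u=-1$.
\item After $-$, with probability $\frac13$, Player~2 moves at $I_j$, and $\act{on}$ gives $u=0$.
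\item After $+$, with probability $\xi$ for each variable $w_k$ of $f_j$, Player~2 moves at $I_k$, and $\act{on}$ gives $u$ equal to the coefficient ($\pm1$) of $w_k$ in $f_j$.
\item After $+$, with probability $\xi$, the game ends with $u$ equal to the constant term of $f_j$.
\end{itemize}
With the remaining probability the game ends with $u=0$.

Let $y_j$ be the probability of $+$ at $j$, and let $w_j$ be the probability of $\act{on}$ at $I_j$. The advantage of $+$ over $-$ is $\xi f_j(w)$. Let $q_j$ be the advantage of $\act{on}$ over $\act{off}$ at $I_j$ in the base game. Up to a common factor, the histories of $I_j$ have weight $\frac13$ with advantage $1$, weight $\frac13(1-y_j)$ with advantage $0$, and total weight at most $2\xi$ with advantage $\pm1$. Therefore
\begin{equation}\label{eq:dilute}
y_j\ge0.98\ \Rightarrow\ q_j\ge\frac{0.94}{1.08}>0.85,\qquad
y_j\le0.02\ \Rightarrow\ q_j\le\frac{1.06}{1.98}<0.55 .
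\end{equation}

\paragraph{Adding a bias.} We now modify every $I_j$ so that Player~2 compares $q_j$ with $\frac34$, while the action values of Player~1 barely change. Constants in $O(\cdot)$ depend only on $\alpha$ and $\beta$. We use the standard bound $|H(p)-H(p')|\le\|p-p'\|_1\ln n+\ln2$ for distributions on $n$ points. Fix an $\eps_0$-approximate equilibrium of the modified game.

\emph{Case $\beta<1$.} Let $J=\frac{3}{4(1-\beta)}$ and $K=\lceil e^{J/\tau}\rceil$, so that $\tau\ln K=J+O(\tau)$. Replace $\act{off}$ by $K$ copies, and add $\beta J$ to $u$ whenever a copy is played. The logit response at $I_j$ plays $\act{on}$ with probability
\[
\sig\Big(\frac{q_j+\beta J-\tau\ln K}{\tau}\Big)=\sig\Big(\frac{q_j-3/4+O(\tau)}{\tau}\Big).
\]
This response is uniform on the copies, so $\tau H(\pi(I_j))=(1-w_j)J+O(\tau+\eps_0)$. The extra value of a visit to $I_j$ for Player~1 is thus
\[
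\beta J(1-w_j)-\beta\tau H(\pi(I_j))=O(\tau+\eps_0).
\]

\emph{Case $\beta=1$, $\alpha<1$.} Let $J=\frac{3}{4(1-\alpha)}$ and $K=\lceil e^{J/\tau}\rceil$. After $\act{on}$ at $I_j$, add $J$ to $u$, and let Player~2 move again at a new information set $I'_j$ with $K$ actions that do not affect the payoff. The logit response at $I_j'$ is uniform, so $\tau H(\pi(I_j'))=J+O(\tau+\eps_0)$. The advantage of $\act{on}$ becomes
\[
q_j-J+\alpha J+O(\tau+\eps_0)=q_j-\tfrac34+O(\tau+\eps_0).
\]
The extra value of a visit to $I_j$ for Player~1 is
\[
w_j\big(J-\tau H(\pi(I'_j))\big)-\tau H(\pi(I_j))=O(\tau+\eps_0).
\]

In both cases,
\[
\Big|y_j-\sig\Big(\frac{\xi f_j(w)+O(\tau+\eps_0)}{\tau}\Big)\Big|\le\eps_0,\qquad
\Big|w_j-\sig\Big(\frac{q_j-3/4+O(\tau+\eps_0)}{\tau}\Big)\Big|\le\eps_0 .
\]
Take $\tau$ and $\eps_0$ below suitable constants. If $f_j(w)\ge\frac16$, then $y_j\ge0.98$, and \eqref{eq:dilute} gives $w_j\ge0.9$. If $f_j(w)\le-\frac16$, then $y_j\le0.02$, and \eqref{eq:dilute} gives $w_j\le0.1$. Lemma~\ref{lem:decode} now yields a solution of the circuit.

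For fixed $\tau$ the number $K$ is a constant, so the game has linear size. Its payoffs lie in $[-1,1+J]$. Mapping them affinely to $[0,1]$ only divides the temperature by $2+J$. \qed

\subsection{The tractable case}

Let $\alpha=\beta=1$. Let $\Phi(\pi)$ be the expectation of $u$, plus $\tau$ times the entropies at the visited information sets of Player~1, minus $\tau$ times those of Player~2. In sequence form, each entropy term is a dilated entropy of its owner's strategy multiplied by a non-negative linear function of the opponent's. So $\Phi$ is concave for Player~1 and convex for Player~2.

Suppose the game has depth $D$ and at most $A$ actions per information set. Then $\osc Q^\pi(h,\cdot)\le1+\tau D\ln A$, so every logit response gives every action probability at least $e^{-1/\tau}A^{-D-1}$. Fix a rational $\gamma$ within a factor two below this number. Let $\mathcal Z^\gamma$ be the polytope of sequence-form profiles whose action probabilities are all at least $\gamma$. By Brouwer's theorem it contains an exact equilibrium $\pi^*$.

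Decomposing the regret over information sets \citep{laminar}, and using $\pi^*(h)=\softmax(Q^{\pi^*}(h,\cdot)/\tau)$, we get
\[
\Phi(\pi^*)-\Phi(\pi_1,\pi_2^*)=\tau\sum_{h\text{ of Player 1}}\Pr\nolimits^{\pi_1,\pi_2^*}(h)\,\mathrm{KL}\big(\pi(h)\,\|\,\pi^*(h)\big),
\]
and symmetrically for Player~2. So the duality gap of $\Phi$ on $\mathcal Z^\gamma$ is at least the sum of these two expressions.

On $\mathcal Z^\gamma$ all reach probabilities are at least $2^{-\mathrm{poly}}$, where $\mathrm{poly}$ denotes a polynomial in the input length. The gradient of $\Phi$ and the Lipschitz constant of the logit response are at most $2^{\mathrm{poly}}$. For a convex-concave function with gradients bounded by $M$ on explicitly given polytopes, the ellipsoid method attains duality gap $\eps$ in time polynomial in the input length and $\log(M/\eps)$ \citep{nor}. We take $\eps=2^{-\mathrm{poly}}$ small enough. By Pinsker's inequality the output is then close enough to $\pi^*$, at every information set, to be an $\eps_0$-approximate equilibrium. \qed

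\section{Proof of Theorem~\ref{thm:anneal}}\label{app:anneal}

Throughout, constants in $O(\cdot)$ depend only on $\delta$ and $B$, and $\eps>0$ is sufficiently small in terms of these two numbers.

\subsection{Cumulative coordinates}

Put $\kappa_1=1$, $s_1=0$, and
\[
\kappa_{t+1}=\kappa_t(1+\eta_t\tau_t),\qquad s_{t+1}=s_t+\eta_t\kappa_t,\qquad \Theta_t=\kappa_t\theta_t .
\]
Then \eqref{eq:mmd} becomes
\[
\Theta_{t+1}=\Theta_t+(s_{t+1}-s_t)Q_t,\qquad \kappa_{t+1}=\kappa_t+(s_{t+1}-s_t)\tau_t .
\]
We use $s$ as the time variable. We interpolate $\Theta$ and $\kappa$ linearly, and hold $\pi$, $Q$ and $\tau$ constant on each $[s_t,s_{t+1})$. With primes denoting derivatives in $s$, we have $\Theta'=Q$ and $\kappa'=\tau$. Since $\tau$ is non-increasing, $\kappa$ is concave. Hence
\begin{equation}\label{eq:concave}
\kappa\text{ is non-decreasing},\qquad \kappa(s)/s\text{ is non-increasing},\qquad \tau(s)\le\kappa(s)/s .
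\end{equation}
Also $s_{t+1}-s_t\le\kappa_t$. The claim about iteration $t$ does not depend on later stepsizes, so we may assume $s_t\to\infty$.

\subsection{The game}

Player~1 has actions $\act{stay},\act{go},0,1,2$, and the last three are indexed modulo $3$. Player~2 has four information sets. At each \emph{signal} $g\in\mathbb Z_3$ she chooses $\act{call}$ or $\act{pass}$. At $W$ she chooses $\act{release}$ or one of $K=\lceil\exp(\eps^{-3})\rceil$ copies of $\act{hold}$. Table~\ref{tab:game} defines the game $\mathcal G$.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Player 1 plays & Chance leads to & Probability & Payoff $u$\\ \hline
$i\in\mathbb Z_3$ & signal $i-1$ & $1-\delta$ & $\act{call}$: $1$,\quad $\act{pass}$: $0$\\
 & signal $i$ & $\eps$ & $\act{call}$: $0$,\quad $\act{pass}$: $1$\\
 & signal $i+1$ & $\eps$ & $\act{call}$: $0$,\quad $\act{pass}$: $0$\\
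 & end & $\delta-2\eps$ & $0$\\ \hline
$\act{stay}$ or $\act{go}$ & signal $2$ & $\eps$ & $\act{call}$: $0$,\quad $\act{pass}$: $1$\\
 & signal $0$, signal $1$ & $\eps$ each & $\act{call}$: $1/2$,\quad $\act{pass}$: $0$\\ \hline
$\act{stay}$ & $W$ & $1-3\eps$ & $\act{hold}$: $1$,\quad $\act{release}$: $\delta$\\ \hline
$\act{go}$ & $W$ & $(1-3\eps)(1-2\delta)$ & $\act{hold}$: $1$,\quad $\act{release}$: $0$\\
 & end & $(1-3\eps)2\delta$ & $1-\eps/2$\\ \hline
\end{tabular}
\caption{The game $\mathcal G$.}\label{tab:game}
\end{table}

If Player~2 always releases and passes, Player~1 gets at most $2\delta+\eps$. So the value is at most $3\delta$.

Let $w$ be the probability of $\act{release}$, and let $v_g$ be the probability of $\act{call}$ at signal $g$. The proof has two parts: Lemma~\ref{lem:switch} shows that $w$ jumps abruptly, and Lemma~\ref{lem:cycle} shows that such a jump starts a permanent cycle.

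\subsection{The switch}

\begin{lemma}\label{lem:switch}
Suppose that $w_t>\eps$ for some $t$. Let $t_0$ be the first such iteration, and put $r_0=s_{t_0}$ and $\omega(s)=\eps\max\{s,r_0\}$. Then $r_0>0$, and there is $r\in[r_0,\infty]$ such that
\begin{itemize}
\item[\rm(H1)] $\kappa(s)\le\eps\,\omega(s)$ for all $s\ge0$;
\item[\rm(H2)] $\int_0^sw=O(\omega(s))$ for all $s\le r$;
\item[\rm(H3)] $w(s)\ge1-\eps$ for all $s\ge(1+O(\eps))r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y=\Theta(\act{go})-\Theta(\act{stay})$ and $Z=\Theta(\act{release})-\Theta(\act{hold})$. The latter is the same for all copies of $\act{hold}$. Let $\nu$ be the posterior probability of $\act{go}$ at $W$. Table~\ref{tab:game} gives
\[
Y'=(1-3\eps)\delta\,(w-\eps),\qquad Z'=1-\delta+\delta\nu .
\]
Put $L=\ln K\ge\eps^{-3}$, $\ell=\ln(1/\eps)+B$ and $\Lambda=2B+2$. Define the constants
\[
q_-=1-\delta+\delta\sig(B),\qquad q_+=1-\delta+\delta\sig(B+1),
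\]
so that $q_-<q_+\le1$. The log-odds of $w_t$ is within $B$ of $Z_t/\kappa_t-L$. The log-odds of $\nu_t$ is within $B$ of $Y_t/\kappa_t+\ln(1-2\delta)$. Hence, at every iteration,
\begin{align}
w_t>\eps&\ \Rightarrow\ Z_t\ge(L-\ell)\kappa_t, & Z_t\ge(L+\ell)\kappa_t&\ \Rightarrow\ w_t\ge1-\eps,\label{eq:wz}\\
Y_t\le0&\ \Rightarrow\ Z'\le q_-, & Y_t\ge\Lambda\kappa_t&\ \Rightarrow\ Z'\ge q_+ .\label{eq:yq}
\end{align}

\emph{Proof of (H1).} Since $Z_1=0$, we have $t_0>1$ and $r_0>0$. For $t\le t_0$ we have $Y_t\le0$, so $Z_{t_0}\le q_-r_0$. By \eqref{eq:wz},
\[
\kappa(r_0)/r_0\le\bar\tau:=q_-/(L-\ell)\le\eps^2 .
\]
By \eqref{eq:concave}, $\kappa(s)\le\bar\tau\max\{s,r_0\}$ for all $s$, and $\tau(s)\le\bar\tau$ for $s\ge r_0$.

\emph{Proof of (H2).} Let $T$ be the first index with $Y_{T+1}>(\Lambda+2)\kappa_{T+1}$, and put $r=s_T$. If there is no such index, put $r=\infty$. Note that $T\ge t_0$. For $s\le r$ we have $Y(s)\le(\Lambda+2)\kappa(s)$, and so $\int_0^sw\le\eps s+O(\kappa(s))$.

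\emph{Proof of (H3).} Suppose $r<\infty$. We have
\[
\frac{Y_T}{\kappa_T}\le\Lambda+2<\frac{Y_{T+1}}{\kappa_{T+1}}\le\frac{Y_T}{\kappa_T}+\eta_T(1-3\eps)\delta(w_T-\eps).
\]
Hence $w_T>\eps$ and $Y_T\ge(\Lambda+1)\kappa_T$. Define $D_1=Z-(L+\ell)\kappa$ and $D_2=Y-\Lambda\kappa$. Then $D_1(r)\ge-2\ell\kappa_T$ by \eqref{eq:wz}, and $D_2(r)\ge\kappa_T$.

Consider the maximal interval starting at $r$ on which $D_2\ge0$. On it, \eqref{eq:yq} gives
\[
D_1'\ \ge\ q_+-(L+\ell)\bar\tau\ =\ q_+-q_-\frac{L+\ell}{L-\ell}\ \ge\ \mu:=\frac{q_+-q_-}{2}.
\]
So $D_1\ge0$ from time $r+2\ell\kappa_T/\mu$ on. Up to that time $\kappa\le2\kappa_T$, because $\kappa'\le\bar\tau$. The next iteration therefore begins at a time $r+O(\ell\kappa_T)$, and from then on $w\ge1-\eps$.

Before that iteration, $D_2'\ge-\eps-\Lambda\bar\tau$, so $D_2$ loses at most $O(\eps\ell)\kappa_T<\kappa_T$. After it, $D_2'\ge(1-3\eps)\delta(1-2\eps)-\Lambda\bar\tau>0$. Thus $D_2$ never reaches zero, and the interval is $[r,\infty)$. Finally, $\ell\kappa_T\le\ell\bar\tau r\le\eps r$.
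\end{proof}

\subsection{The cycle}

We state the next lemma in a form that also applies in Appendix~\ref{app:all}.

\begin{lemma}\label{lem:cycle}
Suppose that $B$-perturbed MMD is run at the information set of Player~1 and at the three signals of $\mathcal G$. The probability $w$ may be generated in any way, and the action values of Player~1 may contain an additional term $O(\tau)$. If (H1)--(H3) hold for some $0<r_0\le r\le\infty$, then $\max_gv_g(s)\ge1-\eps$ for all $s\ge r_0$.
\end{lemma}

\begin{proof}
For each action $k$ of Player~1 let $U_k=\Theta(k)/(1-\delta)$, and let $U_*=\max\{U_{\act{stay}},U_{\act{go}}\}$. Let $V_g=\Theta(g,\act{call})-\Theta(g,\act{pass})$, so that $|V_g'|\le1$. With $\lambda=\delta/(1-\delta)\le1/99$, Table~\ref{tab:game} gives
\begin{equation}\label{eq:U}
U_i'=v_{i-1}+O(\eps),\quad U_{\act{stay}}'=1+\lambda-w+O(\eps),\quad U_{\act{go}}'=1+\lambda-(1-\lambda)w+O(\eps).
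\end{equation}
The additional term $O(\tau)$ is harmless. It is $O(\eps^2)$ for $s\ge r_0$, and its integral over $[0,r_0]$ is $O(\eps^2r_0)$.

We say that $k\in\{0,1,2,*\}$ \emph{leads} at time $s$ if $U_k$ exceeds the other three of $U_0,U_1,U_2,U_*$ by at least $\omega(s)$. Within one iteration these quantities and the $V_g$ change by $O(\kappa(s))$. So by (H1), a difference of $\omega(s)$ gives a logit difference of at least $(1-\delta)/\eps-O(1)$, and hence a probability ratio of at least $\eps^{-3}$. Every action produces every signal with probability at least $\eps$. Therefore, when $k$ leads, the posterior at every signal puts mass $1-O(\eps)$ on $k$ (on $\{\act{stay},\act{go}\}$ if $k=*$). We obtain three rules.
\begin{itemize}
\item[(R1)] If $V_g\ge\omega$, then $v_g\ge1-\eps$. If $V_g\le-\omega$, then $v_g\le\eps$.
\item[(R2)] If $*$ leads, then $(V_0',V_1',V_2')=(-\frac12,-\frac12,1)+O(\eps)$.
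\item[(R3)] If $i\in\mathbb Z_3$ leads, then $(V_{i-1}',V_i',V_{i+1}')=(-1,1,0)+O(\eps)$.
\end{itemize}

\paragraph{Step 1: before the jump.} For $s\le r$, (H2) and \eqref{eq:U} show that $U_{\act{stay}}$ and $U_{\act{go}}$ both equal $(1+\lambda)s+O(\omega(s))$, while $U_i\le s+O(\omega(s))$. So $*$ leads from a time $O(\eps r_0)$ until $r$. By (R2), for $s\le r$,
\begin{equation}\label{eq:Vhold}
V_2=s+O(\omega(s)),\qquad V_0,\,V_1=-s/2+O(\omega(s)).
\end{equation}
By (R1), we have $v_2\ge1-\eps$ and $v_0,v_1\le\eps$ from a time $O(\eps r_0)$ until $r$. This proves the lemma if $r=\infty$.

Now let $r<\infty$. Since $|V_g'|\le1$, the same bounds on the $v_g$ persist until $1.1r$. By \eqref{eq:U} and (H3), for $s\in[r,1.1r]$,
\[
U_0=s+O(\eps r),\qquad U_1,\,U_2=O(\eps r),\qquad U_*=(1+\lambda)r+2\lambda(s-r)+O(\eps r).
\]
Hence $U_0(\rho_0)=U_*(\rho_0)$ at some time
\[
\rho_0=r+\frac{\lambda r}{1-2\lambda}+O(\eps r)\le1.02r .
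\]
By (H3), $w\ge1-\eps$ on $[\rho_0,\infty)$. On that interval $U_*'\le1/40$ and $\omega(s)=\eps s$.

\paragraph{Step 2: checkpoints.} For a time $\rho\ge\rho_0$ and $i\in\mathbb Z_3$, evaluate at $\rho$ the quantities
\[
a=V_{i-1},\quad b=-V_i,\quad c=-V_{i+1},\quad d=U_i-U_{i+1},\quad e=U_i-U_{i-1}.
\]
We call $\rho$ an \emph{$i$-checkpoint} if $U_i(\rho)\ge U_*(\rho)$, $\rho\le20a$, and
\begin{equation}\label{eq:box}
\frac1{20}\le\frac ba\le\frac45,\qquad \frac15\le\frac ca\le1,\qquad \frac13\le\frac da\le\frac32,\qquad -\eps\rho\le e\le d+\frac a{10}.
\end{equation}
The time $\rho_0$ is a $0$-checkpoint. Indeed, by \eqref{eq:Vhold} and Step~1 we have $a,d\in[0.97r,1.03r]$, $b,c\in[0.47r,0.53r]$ and $e=d+O(\eps r)$.

We claim that every $i$-checkpoint $\rho$ is followed by an $(i+1)$-checkpoint $\rho'\ge\rho+a$, and that $\max\{v_{i-1},v_i\}\ge1-\eps$ on $[\rho,\rho']$. Since $a\ge\rho/20$, the checkpoints then tend to infinity, and the lemma follows.

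\paragraph{Step 3: one phase.} Write $s=\rho+\Delta$ with $0\le\Delta\le4a$. On this window $\omega(s)\le24\eps a$.

For $\Delta\le a/25$, the bounds \eqref{eq:box} and $|V_g'|\le1$ give $v_{i-1}\ge1-\eps$ and $v_i,v_{i+1}\le\eps$. So $U_i'=1+O(\eps)$, $U_{i\pm1}'=O(\eps)$ and $U_*'\le1/40$. Hence $i$ leads from some $\Delta=O(\eps a)$ until $\Delta=a/25$.

Let $\rho'$ be the first time after $\rho+a/25$ at which the margin of $U_i$ over one of $U_{i-1},U_{i+1},U_*$ equals $\eps s$. If there is no such time in the window, let $\rho'=\rho+4a$. By (R3), up to time $\rho'$,
\[
V_{i-1}=a-\Delta+O(\eps a),\qquad V_i=\Delta-b+O(\eps a),\qquad V_{i+1}=-c+O(\eps a).
\]
Thus $v_{i+1}\le\eps$ throughout. Outside a set of times of length $O(\eps a)$, the probability $v_{i-1}$ is within $\eps$ of $\mathbf 1[\Delta<a]$, and $v_i$ is within $\eps$ of $\mathbf 1[\Delta>b]$. Since $b\le\frac45a$, we have $v_{i-1}\ge1-\eps$ for $\Delta\le0.9a$, and $v_i\ge1-\eps$ for $\Delta\ge0.9a$.

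Integrating \eqref{eq:U}, and using $i-2=i+1$ in $\mathbb Z_3$, we find
\begin{align*}
U_i-U_{i+1}&=d+\min\{\Delta,a\}-(\Delta-b)^++O(\eps a),\\
U_i-U_{i-1}&=e+\min\{\Delta,a\}+O(\eps a),\\
U_i-U_*&\ge\min\{\Delta,a\}-\Delta/40-O(\eps a).
\end{align*}
For $\Delta\in[a/25,4a]$ the last two margins exceed $a/30$. The main term of the first is at least $d$ for $\Delta\le a$, and equals $a+b+d-\Delta$ for $\Delta\ge a$. Since $a+b+d\le3.3a$, we conclude that
\[
\rho'=\rho+a+b+d+O(\eps a),\qquad U_i(\rho')-U_{i+1}(\rho')=\eps\rho' .
\]

Let $\tilde a,\dots,\tilde e$ be the quantities of Step~2 for $\rho'$ and $i+1$. Then $\tilde e=-\eps\rho'$ and $U_{i+1}(\rho')\ge U_*(\rho')$. Up to errors $O(\eps a)$,
\[
\tilde a=a+d,\qquad \tilde b=c,\qquad \tilde c=b+d,\qquad \tilde d=a+e .
\]
By \eqref{eq:box}, up to errors $O(\eps)$,
\[
\tilde b/\tilde a\in[0.08,\,0.75],\qquad \tilde c/\tilde a\in[0.25,\,0.92],\qquad \tilde d/\tilde a\in[0.4,\,1.075],\qquad \rho'/\tilde a\le17.5 .
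\]
These ranges lie strictly inside the required ones. So $\rho'$ is an $(i+1)$-checkpoint, which proves the claim.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:anneal}]
Fix an iteration $t$. If $w_t\le\eps$, then $\act{stay}$ earns at least $(1-3\eps)(1-\eps)\ge1-2\delta$. Otherwise $t\ge t_0$, and Lemmas~\ref{lem:switch} and~\ref{lem:cycle} give a signal $g$ with $v_g\ge1-\eps$. Then action $g+1$ earns at least $(1-\delta)(1-\eps)\ge1-2\delta$. The value is at most $3\delta$, so $\Gap(\pi_t)\ge1-5\delta$.

Payoffs are non-negative, so the uniform mixture of $\act{stay},0,1,2$ earns at least $(1-2\delta)/4$ against every iterate. By linearity it earns this much against every weighted average of iterates. Such an average therefore has duality gap at least $1/4-4\delta$.
\end{proof}

\paragraph{Moving magnets.} Fix $\eta\in(0,1]$, $\tau>0$ and a magnet speed $\varrho\in(0,1]$. Starting from $\theta_1=m_1=0$, this variant of \citet{mmd} iterates
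\[
\theta_{t+1}=\frac{\theta_t+\eta Q_t+\eta\tau m_t}{1+\eta\tau},\qquad m_{t+1}=(1-\varrho)m_t+\varrho\,\theta_{t+1},
\]
where $Q_t$ is the ordinary action value. The difference $d_t=\theta_t-m_t$ satisfies
\[
d_{t+1}=\frac{(1-\varrho)(d_t+\eta Q_t)}{1+\eta\tau},
\]
so $\osc d_t\le1/\tau$ by induction. Also, $\theta_t+(\eta\tau/\varrho)m_t$ increases by exactly $\eta Q_t$ in each step. Therefore
\[
\theta_t=\frac{\eta\varrho}{\varrho+\eta\tau}\sum_{k<t}Q_k+\frac{\eta\tau}{\varrho+\eta\tau}\,d_t .
\]
This is $(1/\tau)$-perturbed MMD with zero temperature and stepsize $\eta\varrho/(\varrho+\eta\tau)\le1$. So Theorem~\ref{thm:anneal} applies whenever $\tau\ge1/B$.

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

Let $R_t=s_t/\kappa_t$, which is non-decreasing by \eqref{eq:concave}. In a game with a single decision between payoffs $1$ and $0$, the logit difference at iteration $t$ is $R_t$. If $R_t$ is bounded, that game proves the theorem. So assume $R_t\to\infty$, which implies $s_t\to\infty$.

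Take $\delta=1/100$, $B=0$ and $\eps$ small. Choose $T$ with $R_{T+1}>R_T\ge\eps^{-2}$. Put $r_0=s_{T+1}$ and $r=2r_0$. Then (H1) holds by \eqref{eq:concave}. Choose $c\in(0,1)$, $\gamma>0$ and an integer $N$ with
\[
\sig(R_T)+2\gamma\le c\le\sig(R_{T+1})-2\gamma,\qquad e^{-2N\gamma^2}\le\eps .
\]

\paragraph{The game.} Let $\xi>0$ be small, and put $p=\eps\xi^N/2$. With probability $p$, chance starts $\mathcal G$, now with a single $\act{hold}$ action. Otherwise it starts an auxiliary part. Player~1 is told which part is played.

In the auxiliary part, Player~1 makes up to $N$ successive choices between $+$ and $-$, and remembers them. After each choice the game ends with probability $1-\xi$. In that event $u=1$ if the latest choice was $+$, and $u=0$ otherwise. If play continues after the $N$-th choice, Player~2 moves at the information set $W$ of $\mathcal G$. If more than $cN$ choices were $+$, then $\act{hold}$ gives $u=1$ and $\act{release}$ gives $u=0$. Otherwise these two payoffs are exchanged.

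\paragraph{The jump.} At every information set of Player~1 in the auxiliary part, the advantage of $+$ is $1+O(\xi)+O(\xi N\tau_t)$, including all entropy terms. Since $\int_0^s\tau\le\kappa(s)$, its logit at iteration $t$ is
\[
(1+O(\xi))R_t+O(\xi N),
\]
uniformly in $t$. Choose $\xi$ so small that the probability of $+$ is at most $c-\gamma$ for all $t\le T$, and at least $c+\gamma$ for all $t>T$.

Continuation is independent of the choices. Conditionally on reaching $W$ in the auxiliary part, the number of choices $+$ is therefore stochastically at most $\mathrm{Bin}(N,c-\gamma)$ for $t\le T$. It is stochastically at least $\mathrm{Bin}(N,c+\gamma)$ for $t>T$. By Hoeffding's inequality, it lies on the wrong side of $cN$ with probability at most $\eps$.

The posterior probability of the part $\mathcal G$ at $W$ is at most $p/((1-p)\xi^N)\le\eps$. No decision follows $W$, so its action values contain no entropy terms. Hence $Z=\Theta(\act{release})-\Theta(\act{hold})$ satisfies $Z'=-1+O(\eps)$ before $r_0$ and $Z'=1+O(\eps)$ afterwards. That is,
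\[
Z(s)=|s-r_0|-r_0+O(\eps s).
\]
By (H1), as in rule (R1), we get $w\le\eps$ from a time $O(\eps r)$ until $(1-O(\eps))r$, and $w\ge1-\eps$ from $(1+O(\eps))r$ on. So (H2) and (H3) hold.

\paragraph{The duality gap.} In the part $\mathcal G$, the entropy terms change the action values of Player~1 by at most $\tau\ln2$, and do not change those of Player~2. Lemma~\ref{lem:cycle} therefore applies. For all large $t$ we have $w_t\ge1-\eps$ and $\max_gv_{g,t}\ge1-\eps$.

Let $\pi_2^\circ$ agree with $\pi_{2,t}$ at $W$ and pass at every signal. In the auxiliary part, the best-response payoff of Player~1 is the same against both strategies. In the part $\mathcal G$, it is at least $1-2\delta$ against $\pi_{2,t}$ and at most $3\delta$ against $\pi_2^\circ$. The value of the game is at most the best-response payoff against $\pi_2^\circ$. Hence
\[
\Gap(\pi_t)\ge p(1-5\delta)\qquad\text{for all large }t. \tag*{$\square$}
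\]

\end{document}
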